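\documentclass[reqno,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cube}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{The Cube Maximizes the $\ell_0$ Isoperimetric Coefficient:\\ Equality Cases and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fernandez showed that an axis-aligned cube $\cube\subseteq\R^n$ has $\ell_0$ isoperimetric coefficient $\psi_\cube=\Theta(n^{-1/2})$, and that no measurable set exceeds this by more than a constant factor. We prove the exact statement: $\psi_K\le\psi_\cube$ for every $n\ge2$ and every measurable $K$ of finite positive volume, with equality if and only if $K$ is a product set up to measure zero. We also compute $\psi_\cube$ in every dimension. Finally, we show that the deficit $\psi_\cube-\psi_K$ controls the squared cut distance from $K$ to the product of its marginals, and that the square is optimal for all even $n\ge4$. For convex bodies the deficit is comparable to the fraction of the bounding box that $K$ misses.
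\end{abstract}

\section{Introduction}

Coordinate Hit-and-Run (CHAR), or Gibbs sampling, generates a random point of a body $K\subseteq\R^n$ by resampling one coordinate at a time. In one step it cannot pass between two sets that are \emph{axis-disjoint}, meaning that no axis-parallel line meets both. The mixing bounds of Laddha and Vempala \cite{LV} and of Narayanan, Rajaraman and Srivastava \cite{NRS} rest on showing that two such sets leave a substantial part of $K$ uncovered. This is measured by the following quantity.

\begin{definition}
Let $n\ge2$ and let $K\subseteq\R^n$ be measurable with $0<\vol(K)<\infty$. Its $\ell_0$ isoperimetric coefficient and its $\ell_0$ isoperimetric profile at $a\in(0,1)$ are
\[
\psi_K:=\inf\frac{\vol(K\setminus(S_1\cup S_2))}{\min\{\vol(S_1),\vol(S_2)\}},\qquad
I_K(a):=\inf_{\vol(S_1)=a\vol(K)}\frac{\vol(K\setminus(S_1\cup S_2))}{\vol(K)}.
\]
Both infima range over axis-disjoint measurable $S_1,S_2\subseteq K$, of positive volume in the first case.
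\end{definition}

For an axis-aligned cube $\cube$, a polynomial lower bound on $\psi_\cube$ was given in \cite{LV}. Fernandez \cite{F} found the right order and compared the cube with all other sets:
\begin{quote}
One has $\psi_\cube=\Theta(n^{-1/2})$, and there is an absolute constant $C$ with $\psi_K\le C\psi_\cube$ for all $K$.
\end{quote}
Later work has concentrated on convex bodies. Kook and Vempala \cite{KV} bounded the spectral gap of CHAR, and Fernandez \cite{F2} proved the following:
\begin{quote}
If a convex body $K$ lies between translates of $rB$ and $RB$ for an unconditional convex body $B$, then $\psi_K=\Omega(r/(n^2R))$.
\end{quote}
To our knowledge the two estimates of \cite{F} have not been sharpened. In this paper we replace both by exact statements.

Let $m:=\lfloor n/2\rfloor$. Let $p_n$ be the unique $p$ for which an $(n,p)$ binomial random variable $X$ satisfies $\bP[X<m]=\bP[X>m]$, and put $\beta_n:=\binom nm p_n^m(1-p_n)^{n-m}$.

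\begin{theorem}\label{thm:cube}
For every $n\ge2$,
\[
\psi_\cube=\frac{2\beta_n}{1-\beta_n}.
\]
For even $n$ this equals $2\binom{n}{n/2}/\big(2^n-\binom n{n/2}\big)$. As $n\to\infty$, $\psi_\cube=(1+o(1))\sqrt{8/(\pi n)}$.
\end{theorem}

The values for $n=2,3,4$ are $2$, $1.596\ldots$ and $6/5$. As in \cite{F}, the starting point is Harper's theorem \cite{H99} that weighted Hamming balls are optimal in the cube. What we add is the identification of the best ball. Harper \cite{H03} obtained the analogous asymptotic constant for the bandwidth of Hamming graphs.

Our main result is that the comparison with the cube holds with constant $1$, and that it is rigid.

\begin{theorem}\label{thm:main}
Let $K\subseteq\R^n$ be measurable with $0<\vol(K)<\infty$. Then
\[
\psi_K\le\psi_\cube\qquad\text{and}\qquad I_K(a)\le I_\cube(a)\quad\text{for all }a\in(0,1).
\]
Equality holds in any one of these inequalities if and only if $K$ agrees up to measure zero with a product $E_1\times\cdots\times E_n$ of subsets of $\R$.
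\end{theorem}

We next describe the sets that come close to equality. Let $\mu$ be the uniform distribution on $K$, with coordinate marginals $\mu_i$. Its \emph{cut distance} to the product of these marginals is
\[
\Delta(K):=\sup_{E_1,\dots,E_n\subseteq\R}\Big|\mu(E_1\times\cdots\times E_n)-\prod_{i=1}^n\mu_i(E_i)\Big|.
\]
In the next two theorems $c_n,C_n>0$ depend only on $n$.

\begin{theorem}\label{thm:stab}
\leavevmode
\begin{enumerate}
\item Every $K$ as in Theorem~\ref{thm:main} satisfies $\psi_\cube-\psi_K\ge c_n\Delta(K)^2$.
\item The exponent is optimal for every even $n\ge4$: there are sets with $\Delta(K)>0$ arbitrarily small and $\psi_\cube-\psi_K\le C_n\Delta(K)^2$.
\item Cut distance cannot be replaced by symmetric difference: for every $n\ge2$ there are $K_N\subseteq[0,1]^n$ such that, as $N\to\infty$, $\psi_{K_N}\to\psi_\cube$ while $\vol(K_N\triangle P)\ge\frac12-o(1)$ uniformly over product sets $P$.
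\end{enumerate}
\end{theorem}

For convex bodies the deficit is linear, and we determine it up to factors depending on $n$.

\begin{theorem}\label{thm:convex}
Let $K$ be a convex body, let $R(K)$ be the smallest axis-aligned box containing it, and put $\delta(K):=1-\vol(K)/\vol(R(K))$. Then
\[
c_n\,\delta(K)\le\psi_\cube-\psi_K\le C_n\,\delta(K).
\]
\end{theorem}

The upper bound in \cite{F} cuts each axis at its median and labels the two halves at random. The volumes of the resulting sets fluctuate, which costs a constant factor. We cut each axis into many pieces and label them independently, so that the fluctuations disappear. This device is akin to the approximate purification of mixed strategies in game theory \cite{AKRRW}. For rigidity we bias the labels so as to exploit any dependence between the coordinates. The gain is of first or second order, and the two orders cannot both vanish because a certain polynomial has only real roots.

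Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cube} proves Theorem~\ref{thm:cube}. Section~\ref{sec:general} proves Theorem~\ref{thm:main} and part 1 of Theorem~\ref{thm:stab}, and Section~\ref{sec:convex} proves Theorem~\ref{thm:convex}. The examples for Theorem~\ref{thm:stab} are constructed in the appendix.

\section{Preliminaries}\label{sec:prelim}

All sets are Borel. We write $Q:=[0,1]^n$, $[n]:=\{1,\dots,n\}$ and $\one:=(1,\dots,1)$, and $\lambda$ is Lebesgue measure on $[0,1]$. From now on $c,C>0$ and the constants in $O(\cdot)$ may depend on $n$. Throughout, $1\le k\le n-1$ and $q:=1-p$.

\begin{definition}
A \emph{pair} consists of two axis-disjoint sets $S_1,S_2$, and $S_3$ denotes the complement of their union. Its \emph{ratio} under a probability measure $\mu$ is $\mu(S_3)/\min\{\mu(S_1),\mu(S_2)\}$. A pair is \emph{monotone} if $1_{S_2}-1_{S_1}$ is non-decreasing in every coordinate.
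\end{definition}

\begin{definition}
A probability measure $\mu$ on $\R^n$ is \emph{admissible} if its marginals $\mu_1,\dots,\mu_n$ have no atoms. We define $\psi_\mu$, $I_\mu$ and $\Delta(\mu)$ as in the introduction, with $\mu$ in place of normalized volume.
\end{definition}

The uniform distribution on $K$ is admissible. It is a product measure exactly when $1_K$ factorizes almost everywhere, that is, when $K$ is a product set up to measure zero. Note also that $\Delta(\mu)=0$ exactly when $\mu$ is a product measure.

\begin{definition}
For a tuple $E=(E_1,\dots,E_n)$ of subsets of $\R$ let $N_E(x):=\#\{i:x_i\in E_i\}$. For $u\in[0,1]^n$ let $\xi_1,\dots,\xi_n$ be independent Bernoulli variables with means $u_i$, and put
\[
F_k^-(u):=\bP\Big[\sum_i\xi_i<k\Big],\qquad F_k^+(u):=\bP\Big[\sum_i\xi_i>k\Big].
\]
\end{definition}

The functions $F_k^\pm$ are symmetric polynomials, affine in each variable. The sets $\{N_E<k\}$ and $\{N_E>k\}$ form a pair. Under a product measure with $\mu_i(E_i)=u_i$ their measures are $F_k^-(u)$ and $F_k^+(u)$. Two opposite quadrants in the first two coordinates show that $\psi_\cube\le2$.

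We use two classical facts. First, if $Y$ is a sum of independent Bernoulli variables and $y_r:=\bP[Y=r]$, then Newton's inequalities give
\begin{equation}\label{eq:newton}
y_r^2>y_{r-1}y_{r+1}\quad\text{whenever }y_r>0.
\end{equation}
Second, by the Loomis--Whitney inequality \cite{LW}, every $A\subseteq\R^n$ has a projection onto a coordinate hyperplane of $(n-1)$-volume at least $\vol(A)^{1-1/n}$.

\section{The value of $\psi_\cube$}\label{sec:cube}

\subsection{Proof strategy}

The first ingredient is Harper's theorem \cite{H99}, which was carried over to measurable sets in \cite{F}. We include a short proof because its intermediate steps are needed in the appendix.

\begin{proposition}\label{prop:harper}
Let $\mu$ be a product probability measure on $\R^n$, possibly with atoms, and let $(S_1,S_2)$ be a pair of sets of positive measure. Then $\mu(S_1)\le F_k^-(p\one)$ and $\mu(S_2)\le F_k^+(p\one)$ for some $k$ and some $p\in(0,1)$.
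\end{proposition}

\begin{lemma}\label{lem:binom}
For an $(n,p)$ binomial variable $X$ let $\Psi(k,p):=\bP[X=k]/\min\{\bP[X<k],\bP[X>k]\}$. For each $k$, the function $\Psi(k,\cdot)$ first strictly decreases and then strictly increases. The minimum of $\Psi$ is $2\beta_n/(1-\beta_n)$, and it is attained only at $(m,p_n)$ and $(n-m,1-p_n)$. Moreover $\beta_n=(1+o(1))\sqrt{2/(\pi n)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $\mu$ be an admissible product measure. The bounds of Proposition~\ref{prop:harper} are attained by $\{N_E<k\}$ and $\{N_E>k\}$ with $\mu_i(E_i)=p$. Since $F_k^-(p\one)$ decreases and $F_k^+(p\one)$ increases in $p$, we get
\begin{equation}\label{eq:product}
\psi_\mu=\min_{k,p}\Psi(k,p),\qquad I_\mu(a)=\min_{k,p}\{1-a-F_k^+(p\one):F_k^-(p\one)=a\}.
\end{equation}
Now apply Lemma~\ref{lem:binom}. For even $n$ we have $p_n=1/2$ by symmetry.
\end{proof}

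\subsection{Proof of Proposition~\ref{prop:harper}}

The first lemma is a variant, for unequal weights, of the isoperimetric inequality of Bollob\'as and Leader for down-sets \cite{BL}.

\begin{lemma}\label{lem:down}
Give $\{0,1\}^n$ the law of $(\xi_1,\dots,\xi_n)$, with means $u\in[0,1]^n$, and let $(S_1,S_2)$ be a monotone pair of non-empty sets. Then $\bP(S_1)\le F_k^-(u')$ and $\bP(S_2)\le F_k^+(u')$ for some $k$ and some $u'\in[0,1]^n$ that agrees with $u$ outside the first coordinate.
\end{lemma}

\begin{proof}
By compactness we may assume $u\in(0,1)^n$. Let $U$ be uniform on $[0,1]$ and independent of the $\xi_i$. Let $G_j$ be the distribution function of $U+\xi_2+\dots+\xi_j$. Define $\phi_j$ on $[0,1]$ by $\phi_j(G_j(t))=G_j(t+1)$ for $t\in[0,j]$. Then $\phi_j(G_j(t))\ge G_j(t+1)$ for all real $t$. The function $\phi_j$ is piecewise affine with successive slopes $y_{r+1}/y_r$, where $y_r=\bP[\xi_2+\dots+\xi_j=r]$. By \eqref{eq:newton} it is concave.

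Write $A^+$ for the set of points within Hamming distance $1$ of $A$. We claim that every non-empty down-set $A\subseteq\{0,1\}^j$ satisfies $\bP(A^+)\ge\phi_j(\bP(A))$. For $j=1$ the left side is $1$. For $j>1$ let $A_0\supseteq A_1$ be the slices of $A$ in the last coordinate, with measures $a_0\ge a_1$. Put $G:=G_{j-1}$ and $p:=u_j$, and choose $t\in(0,j]$ with
\[
qa_0+pa_1=G_j(t)=qG(t)+pG(t-1).
\]
The slices of $A^+$ contain $A_0^+$ and $A_0\cup A_1^+$ respectively. If $a_0\ge G(t)$, induction gives $\bP(A^+)\ge qG(t+1)+pG(t)=G_j(t+1)$. Otherwise $G(t-1)<a_1\le a_0<G(t)$, so both slices are non-empty. Since $\phi_{j-1}$ lies above its chord on $[G(t-1),G(t)]$,
\[
\bP(A^+)\ge q\phi_{j-1}(a_0)+p\phi_{j-1}(a_1)\ge q\phi_{j-1}(G(t))+p\phi_{j-1}(G(t-1))\ge G_j(t+1).
\]
This proves the claim.

Now write $\bP(S_1)=G_n(t)$. Then $0<\bP(S_2)\le1-G_n(t+1)$, so $0<t<n-1$. Write $t=k-u_1'$ with $u_1'\in[0,1)$. Using $1_{\{U>1-u_1'\}}$ as the first Bernoulli variable, we see that $G_n(t)=F_k^-(u')$ and $1-G_n(t+1)=F_k^+(u')$.
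\end{proof}

\begin{lemma}\label{lem:equal}
If $F_k^-(u),F_k^+(u)>0$ and the coordinates of $u$ are not all equal, then some $v\in[0,1]^n$ has $F_k^-(v)>F_k^-(u)$ and $F_k^+(v)>F_k^+(u)$.
\end{lemma}

\begin{proof}
Say $u_1\ne u_2$. Let $\pi_r:=\bP[\xi_1+\xi_2=r]$, $Y:=\xi_3+\dots+\xi_n$ and $y_r:=\bP[Y=r]$. Then
\[
F_k^-=\bP[Y\le k-2]+y_{k-1}\pi_0-y_{k-2}\pi_2,\qquad F_k^+=\bP[Y\ge k]+y_{k-1}\pi_2-y_k\pi_0 .
\]
Both are positive and the support of $Y$ is an interval, so $y_{k-1}>0$. By Cauchy--Schwarz, $\sqrt{\pi_0}+\sqrt{\pi_2}<1$. Conversely, every law on $\{0,1,2\}$ with $\sqrt{\pi_0}+\sqrt{\pi_2}\le1$ has $\pi_1^2\ge4\pi_0\pi_2$. Its generating polynomial therefore factors, and it is the law of a sum of two independent Bernoulli variables. So for small $\eps>0$ we may add $\eps(y_{k-1}+y_{k-2},\,y_{k-1}+y_k)$ to $(\pi_0,\pi_2)$. This increases both $F_k^-$ and $F_k^+$ by $\eps(y_{k-1}^2-y_{k-2}y_k)$, which is positive by \eqref{eq:newton}.
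\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harper}]
Pulling back by the quantile functions of the marginals preserves axis-disjointness, so we may take $\mu$ uniform on $[0,1)^n$. The conclusion passes to limits, so by inner regularity we may take $S_1,S_2$ compact. The second largest of the numbers $|x_i-y_i|$ is then bounded away from $0$ on $S_1\times S_2$. Hence the half-open cells of a fine grid that meet $S_1$, and those that meet $S_2$, still form a pair. We may thus assume that both sets are finite unions of half-open boxes.

We next \emph{shake} the pair, as in \cite{F}. On each line in direction $i$, replace $S_1$ by an interval $[0,\ell)$ and $S_2$ by an interval $[1-\ell',1)$, keeping their lengths. No such line meets both sets. If two such lines differ in one coordinate, then $S_1$ on the first and $S_2$ on the second occupied disjoint sets of heights. Their lengths sum to at most $1$, so the heights stay disjoint. Thus we again have a pair. Shaking preserves monotonicity in the other directions, so after shaking once in each direction the pair is monotone.

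Fix $i$. The point $(\mu(S_1),\mu(S_2))$ lies in the convex hull of the finitely many points of $\R^2$ given by the measures of the slices $\{x_i=t\}$. Moving in direction $(1,1)$ as far as the hull allows, we reach a convex combination of at most two of these points. So the $i$th factor can be replaced by a measure on two points without decreasing $\mu(S_1)$ or $\mu(S_2)$. Doing this for each $i$ in turn puts us in the setting of Lemma~\ref{lem:down}. Finally, maximize $F_k^-+F_k^+$ over all $v$ with $F_k^\pm(v)\ge F_k^\pm(u')$. By Lemma~\ref{lem:equal} a maximizer has the form $p\one$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:binom}: the best Hamming ball}

Put $l:=n-k$ and $b_k(p):=\binom nkp^kq^l$. The quotient $\bP[X=k]/\bP[X<k]$ strictly increases with $p$, and $\bP[X=k]/\bP[X>k]$ strictly decreases. Their maximum $\Psi(k,\cdot)$ therefore has the stated shape. It is minimized at the point $t_k$ where the two tails are equal, with value $2b_k(t_k)/(1-b_k(t_k))$. By the symmetry $(k,p)\leftrightarrow(l,q)$, it remains to show that $b_k(t_k)>b_m(t_m)$ for $k<m$.

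We first prove that
\begin{equation}\label{eq:median}
\frac kn\le t_k\le\frac{k+1}{n+2}\qquad(k\le m).
\end{equation}
The left inequality is Simmons' classical inequality. For $j\ge1$ let $d_j:=\bP[X=k+j]-\bP[X=k-j]$. Then $d_j\ge0$ for $j>k$, while for $j\le k$
\[
\frac{\bP[X=k+j]}{\bP[X=k-j]}=r_1\cdots r_j,\qquad r_i:=\frac{l(l+1)-i(i-1)}{k(k+1)-i(i-1)}\cdot\frac{p^2}{q^2}.
\]
As $l\ge k$, the $r_i$ are non-decreasing. So there is $j_0\ge1$ with $d_j<0$ for $j<j_0$ and $d_j\ge0$ for $j\ge j_0$. At $p=k/n$ this gives $j_0\sum_jd_j\le\sum_jjd_j=\bE X-k=0$. At $p=(k+1)/(n+2)$ we have $r_1=l(k+1)/(k(l+1))\ge1$, so $\sum_jd_j\ge0$. This proves \eqref{eq:median}.

Since $b_k$ decreases on $[k/n,1]$, we obtain
\[
\alpha_k:=b_k\Big(\frac{k+1}{n+2}\Big)\le b_k(t_k)\le b_k\Big(\frac kn\Big).
\]
In terms of the strictly increasing function $e(x):=(1+1/x)^x$, direct computation gives
\[
\frac{\alpha_{k-1}}{\alpha_k}=\frac{e(n-k+1)}{e(k)}>1\quad(k\le m),\qquad
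\frac{\alpha_m}{b_m(m/n)}=\frac{e(m)\,e(n-m)}{e(n/2)^2}.
\]
Hence for $k<m$,
\[
b_k(t_k)\ge\alpha_{m-1}=\frac{e(n-m+1)\,e(n-m)}{e(n/2)^2}\,b_m\Big(\frac mn\Big)>b_m(t_m).
\]
Finally $\alpha_m/b_m(m/n)\to1$, so Stirling's formula gives the asymptotics of $\beta_n=b_m(t_m)$. \qed

\section{The sharp upper bound for general bodies}\label{sec:general}

\subsection{Proof strategy}

Fix an admissible measure $\mu$. A \emph{labeling} is a map $u(x)=(u_1(x_1),\dots,u_n(x_n))$ with measurable $u_i:\R\to[0,1]$. For $T\subseteq[n]$ with $|T|\ge2$ put
\[
\kappa_T:=\sup_{(E_i)_{i\in T}}\Big|\int\prod_{i\in T}\big(1_{E_i}(x_i)-\mu_i(E_i)\big)\,d\mu\Big|,\qquad\Delta_2(\mu):=\max_{|T|=2}\kappa_T .
\]
Expanding $\prod_i1_{E_i}(x_i)$ in the centered indicators shows that $\Delta(\mu)\le\sum_T\kappa_T$.

\begin{lemma}\label{lem:round}
For every labeling $u$, every $k$ and every $\eps>0$ there is a tuple $E$ with
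\[
\Big|\mu(N_E<k)-\int F_k^-(u)\,d\mu\Big|<\eps,\qquad\Big|\mu(N_E>k)-\int F_k^+(u)\,d\mu\Big|<\eps .
\]
\end{lemma}

Applied to the constant labeling $p_n\one$, this already gives $\psi_\mu\le\psi_\cube$. The second lemma improves on constant labelings.

\begin{lemma}\label{lem:gain}
For every $k$ and $p\in(0,1)$ there is $c=c(n,k,p)>0$ such that, with $\tau:=c(\Delta(\mu)^2+\Delta_2(\mu))$, some labeling $u$ satisfies
\[
\int F_k^-(u)\,d\mu\ge F_k^-(p\one)+\tau,\qquad\int F_k^+(u)\,d\mu\ge F_k^+(p\one)+\tau .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of part 1 of Theorem~\ref{thm:stab}]
We prove both for all admissible $\mu$. Let $a_*:=(1-\beta_n)/2$, so that $\psi_\cube=1/a_*-2$. For $(k,p)=(m,p_n)$ and any $\eps>0$, the two lemmas give a pair in which both sets have measure at least $a_*+\tau-\eps$. Hence $a_*+\tau\le1/2$ and $\psi_\mu\le1/(a_*+\tau)-2$. It follows that
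\begin{equation}\label{eq:deficit}
\psi_\cube-\psi_\mu\ge4\tau=4c\big(\Delta(\mu)^2+\Delta_2(\mu)\big).
\end{equation}
If $\mu$ is a product measure, then $\psi_\mu=\psi_\cube$ and $I_\mu=I_\cube$ by \eqref{eq:product}. If it is not, then $\psi_\mu<\psi_\cube$ by \eqref{eq:deficit}. In that case fix $a$ and take $(k,p)$ attaining $I_\cube(a)$ in \eqref{eq:product}. The lemmas give a pair with $\mu(S_1)>a$ and $\mu(S_2)>F_k^+(p\one)$. Shrinking $S_1$ to measure $a$ shows that $I_\mu(a)<I_\cube(a)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}: a fine random splitting}

For each $i$, partition $\R$ into intervals $J_{i,1},\dots,J_{i,M}$ of $\mu_i$-measure $1/M$. Let $U_{i,j}$ be independent and uniform on $[0,1]$, and put
\[
E_i:=\bigcup_{j=1}^M\{t\in J_{i,j}:U_{i,j}<u_i(t)\}.
\]
For fixed $x$, the events $\{x_i\in E_i\}$ are independent with probabilities $u_i(x_i)$. By Fubini's theorem, $\mu(N_E<k)$ has mean $\int F_k^-(u)\,d\mu$.

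If $x_i$ and $y_i$ lie in different intervals for every $i$, then $N_E(x)$ and $N_E(y)$ are independent. The remaining $(x,y)$ have $\mu\otimes\mu$-measure at most $n/M$. Therefore
\[
\operatorname{Var}\mu(N_E<k)=\iint\operatorname{Cov}\big(1_{N_E(x)<k},1_{N_E(y)<k}\big)\,d\mu(x)\,d\mu(y)\le\frac nM .
\]
The same argument applies to $\mu(N_E>k)$. For $M>2n/\eps^2$, Chebyshev's inequality yields a realization with both properties. \qed

\subsection{Proof of Lemma~\ref{lem:gain}: exploiting dependence}

Here constants may depend on $n,k,p$. We may assume $\Delta(\mu)>0$, since otherwise the constant labeling works. For a symmetric polynomial $G$ that is affine in each variable, write $G_d:=\partial_1\cdots\partial_dG(p\one)$. We abbreviate $F^\pm:=F^\pm_k$; in this subsection subscripts on $F^\pm$ denote these derivatives.

\emph{Step 1: derivatives.} We have $\partial_1F^+=\bP[\xi_2+\dots+\xi_n=k]$ and $\partial_1F^-=-\bP[\xi_2+\dots+\xi_n=k-1]$. Differentiating the generating polynomial $\prod_{i\ge2}(1-u_i+u_iz)$ gives
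\[
F_d^+=[z^k]P_d,\qquad F_d^-=-[z^{k-1}]P_d,\qquad P_d(z):=(z-1)^{d-1}(q+pz)^{n-d}.
\]
These two coefficients cannot both vanish. Otherwise $0$ would be a multiple root of $P_d^{(k-1)}$. For a real-rooted polynomial, Rolle's theorem shows that a multiple root of the derivative is a multiple root of the polynomial. We would get $P_d(0)=0$, which is false.

Let $\tilde F^\pm:=F^\pm-F^\pm(p\one)$. Noting that $F_1^+>0>F_1^-$, define
\[
D:=\tilde F^+-\tilde F^-,\qquad L:=\frac{F_1^+\tilde F^--F_1^-\tilde F^+}{F_1^+-F_1^-}.
\]
It suffices to find $u$ with $\int D(u)\,d\mu=0$ and $\int L(u)\,d\mu\ge\tau$. We have $D_1>0$ and $L_1=0$. With $y_r:=[z^r](q+pz)^{n-2}$, \eqref{eq:newton} gives
\[
D_1L_2=(qy_k+py_{k-1})(y_{k-1}-y_{k-2})+(qy_{k-1}+py_{k-2})(y_{k-1}-y_k)=y_{k-1}^2-y_{k-2}y_k>0 .
\]
Since $(D_d,L_d)$ is an invertible linear image of $(F_d^-,F_d^+)\ne(0,0)$, we conclude that
\begin{equation}\label{eq:nondeg}
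c_0:=\min_{2\le d\le n}\Big(|L_d|+\frac{L_2D_d^2}{4D_1^2}\Big)>0 .
\end{equation}

\emph{Step 2: a dominant correlation.} Let $\rho\in(0,1)$ be a small constant, to be fixed below. The implied constants in \eqref{eq:D}--\eqref{eq:final} do not depend on it. Put $\gamma:=\rho^{n+1}/2$ and choose $S$ maximizing $\gamma^{|S|}\kappa_S$. After relabeling, $S=[d]$ with $d\ge2$. Then $\kappa_S\ge(\gamma/2)^n\Delta(\mu)$, and $\kappa_T\le\gamma\kappa_S$ for $T\subsetneq S$.

Choose centered indicators $f_i(x_i)$ with $|\int\prod_{i\in S}f_i\,d\mu|\ge\kappa_S/2$. For signs $\sigma_i=\pm1$ and for $T\subseteq S$ with $|T|\ge2$, put
\[
\eta_T:=\int\prod_{i\in T}\rho\sigma_if_i\,d\mu,\qquad\eta:=|\eta_S| .
\]
Then
\begin{equation}\label{eq:dominant}
\rho^n\kappa_S/2\le\eta\le\rho^2,\qquad|\eta_T|\le\rho\eta\quad\text{for }T\subsetneq S.
\end{equation}
Fix the product $\prod_{i\in S}\sigma_i$ so that $L_d\eta_S\ge0$. Averaged over all signs with this product, $\eta_T$ vanishes for each $T\subsetneq S$. So we may choose the signs with
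\begin{equation}\label{eq:signs}
\sum_TL_{|T|}\eta_T\ge|L_d|\eta .
\end{equation}

\emph{Step 3: rebalancing.} For $|h|\le1$ let $w:=p\one+h(e_1+e_2)$ and $u(x):=w+\sum_{i\in S}\rho\sigma_if_i(x_i)e_i$. The $f_i$ have mean zero, so for $G\in\{D,L\}$ we have the exact expansion
\[
\int G(u)\,d\mu=2G_1h+G_2h^2+\sum_T\eta_T\,\partial_TG(w).
\]
Here $\partial_TG(w)=G_{|T|}+O(|h|)$. For $T=S$ there is no error term, because $\partial_SG$ does not depend on the first two variables. By \eqref{eq:dominant} and \eqref{eq:signs},
\begin{align}
\int D(u)\,d\mu&=2D_1h+D_2h^2+D_d\eta_S+O(\rho\eta),\label{eq:D}\\
\int L(u)\,d\mu&\ge L_2h^2+|L_d|\eta-O(\rho\eta|h|).\label{eq:L}
\end{align}
For small $\rho$, the intermediate value theorem gives a zero of \eqref{eq:D} with $|h|=O(\eta)$. This zero satisfies $h=-D_d\eta_S/(2D_1)+O(\rho\eta)$. Also $|u_i-p|=O(\rho)$, so $u$ is a labeling. Substituting into \eqref{eq:L},
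\begin{equation}\label{eq:final}
\int L(u)\,d\mu\ge|L_d|\eta+\frac{L_2D_d^2}{4D_1^2}\eta^2-O(\rho\eta^2).
\end{equation}
By \eqref{eq:nondeg}, for small enough $\rho$ this is at least $c_0\eta^2/2\ge c\,\Delta(\mu)^2$.

Finally, repeat the construction with $S$ a two-element set for which $\kappa_S=\Delta_2(\mu)$. The second condition in \eqref{eq:dominant} is then vacuous, and \eqref{eq:final} is at least $L_2\eta/2\ge c\,\Delta_2(\mu)$. The better of the two labelings proves the lemma. \qed

\section{Convex bodies}\label{sec:convex}

All quantities in Theorem~\ref{thm:convex} are invariant under translating and rescaling the axes. Suppose $R(K)=Q$ and $0<\eta<1/2$. We will use that
\begin{equation}\label{eq:inner}
K\not\supseteq[\eta,1-\eta]^n\quad\Longrightarrow\quad\delta(K)\ge\eta^n\ \text{ and }\ \Delta(K)\ge\eta^{n^2}.
\end{equation}
Indeed, by separation, a point of $[\eta,1-\eta]^n\setminus K$ is the apex of an orthant that misses $K$. Each of the $n$ half-spaces defining this orthant contains the slab of width $\eta$ along a facet of $Q$. Shrinking $K$ by the factor $\eta$ about a point where it touches that facet shows that the slab carries at least an $\eta^n$ fraction of $K$.

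\subsection{Lower bound on the deficit}

By \eqref{eq:deficit} it suffices to show $\Delta(K)^2+\Delta_2(K)\ge c\,\delta(K)$. Suppose not. Then there are convex bodies $K_r$ with $R(K_r)=Q$ and $\delta_r:=\delta(K_r)>0$ such that $\Delta(K_r)\to0$ and $\Delta_2(K_r)/\delta_r\to0$. By \eqref{eq:inner}, $K_r$ eventually contains any given compact subset of $(0,1)^n$, so $\delta_r\to0$. Let $\nu_r$ be the uniform distribution on $Q\setminus K_r$. Along a subsequence it converges weakly to a probability measure $\nu$ on $\partial Q$.

Let $f,g$ be continuous on $[0,1]$ with mean zero, and let $i\ne j$. Under the uniform distribution on $K_r$,
\[
\operatorname{Cov}\big(f(x_i),g(x_j)\big)=-\delta_r\int f(x_i)g(x_j)\,d\nu_r+O(\delta_r^2\|f\|_\infty\|g\|_\infty).
\]
By the layer-cake formula the left side is at most $4\|f\|_\infty\|g\|_\infty\Delta_2(K_r)$ in absolute value. Hence $\int f(x_i)g(x_j)\,d\nu=0$. In terms of the one- and two-dimensional marginals of $\nu$, this says
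\[
\nu^{ij}=\nu^i\otimes\lambda+\lambda\otimes\nu^j-\lambda\otimes\lambda .
\]
Consequently $\nu$ gives no mass to faces of codimension two, and its restriction to any facet has constant one-dimensional marginal densities. Some facet, say $\{x_1=0\}$, has mass $\theta>0$.

On the projection of $K_r$ along $e_1$ define $\phi_r(y):=\min\{s:(s,y)\in K_r\}/\delta_r$. This function is convex and non-negative, and its integral is at most $1$. A convex function is at most its average over any cube centered at the point, so the $\phi_r$ are locally uniformly bounded on $(0,1)^{n-1}$. A subsequence therefore converges locally uniformly to a convex function $\phi$. Over a compact set of $y$ and for large $r$, the part of $Q\setminus K_r$ with $x_1<1/2$ is $\{0\le x_1<\delta_r\phi_r(y)\}$. Thus $\phi$ is the density of $\nu$ on the open facet.

A second difference of $\phi$ in the variable $y_j$ is non-negative and continuous. Since the $j$th marginal is constant, almost every such difference integrates to zero over the other variables. So $\phi$ is affine in each variable. Its Hessian is positive semidefinite with zero diagonal, so $\phi$ is affine. As its marginals are constant, $\phi\equiv\theta$.

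However, $K_r$ touches the facet, so $\phi_r(y_r)=0$ for some $y_r\in[0,1]^{n-1}$. Let $z$ be the center of $[0,1]^{n-1}$. Convexity gives $\phi_r((y_r+z)/2)\le\phi_r(z)/2$, and $(y_r+z)/2\in[\frac14,\frac34]^{n-1}$. In the limit $\theta\le\theta/2$, a contradiction. \qed

\subsection{Upper bound on the deficit}

Normalize $R(K)=[-1,1]^n$, and put $M:=3(2n+1)$ and $\eps:=1/(8n^2M)$. Since the deficit is at most $2$, we may assume that $\delta(K)$ is small. By \eqref{eq:inner}, the gauge $g$ of $K$ then satisfies $\|x\|_\infty\le g(x)\le(1+\eps)\|x\|_\infty$.

We claim that every $x\in K$ with $t:=1-g(x)\le\eps$ lies in the first or last $1/M$ fraction of one of its coordinate chords. Take $v$ with $v\cdot x=g(x)$ and $v\cdot y\le g(y)$ for all $y$. Then $\|v\|_\infty\le2$, and $v_ix_i\ge1/(2n)$ for some $i$. After a reflection, $v_i\ge1/(2n)$ and $x_i\ge1/(4n)$. Since $g(x+se_i)\ge1-t+sv_i$, the chord ends within distance $2nt$ of $x$ in the direction $e_i$. In the other direction, $g(x-x_ie_i)\le(1+\eps)\|x\|_\infty\le g(x)+\eps$. For $s:=2nMt\le x_i$, convexity gives
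\[
g(x-se_i)\le1-t+4n\eps s=1 .
\]
So the chord has length at least $2nMt$, which proves the claim.

Now let $(S_1,S_2)$ be a pair in $K$ with $0<a:=\vol(S_1)\le\vol(S_2)$. By the claim, $S_1$ is covered by $2n+1$ pieces: its intersection with $(1-\eps)K$, and one piece for each direction $\pm e_i$. One piece has volume at least $a/(2n+1)$.
\begin{itemize}
\item If it is the piece for $\pm e_i$, the chords through it in direction $i$ fill volume at least $Ma/(2n+1)=3a$.
\item If it is $S_1\cap(1-\eps)K$, all coordinate chords through it have length at least $\eps$. By Loomis--Whitney they fill volume at least $\eps(a/(2n+1))^{1-1/n}$. This is at least $3a$ when $a\le a_0$, for a suitable $a_0=a_0(n)>0$.
\end{itemize}
These chords miss $S_2$, so for $a\le a_0$ the ratio of the pair is at least $2\ge\psi_\cube$. For $a>a_0$, regard it as a pair in $R(K)$. This gives $\vol(K\setminus(S_1\cup S_2))\ge\psi_\cube a-2^n\delta(K)$, so the ratio is at least $\psi_\cube-2^n\delta(K)/a_0$. This completes the proof of Theorem~\ref{thm:convex}. \qed

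\section{Closing remarks and future directions}

We have found the largest possible $\ell_0$ isoperimetric coefficient in each dimension, together with all sets attaining it. Three questions are not settled here.
\begin{enumerate}
\item What is the best exponent in Theorem~\ref{thm:stab} for odd $n$? By \eqref{eq:final}, the exponent $1$ is valid whenever $L_2,\dots,L_n$ are all non-zero at $(m,p_n)$. We do not know whether this holds for every odd $n$.
\item How do the best constants in Theorems~\ref{thm:stab} and~\ref{thm:convex} depend on $n$? Our lower bound for convex bodies uses compactness and gives no explicit constant.
\item Fernandez \cite{F} asked for lower bounds for unconditional bodies. Is $\psi_K/\psi_\cube$ bounded below by an absolute constant for all unconditional convex $K$?
\end{enumerate}

\section{Appendix}

We prove parts 2 and 3 of Theorem~\ref{thm:stab}. The examples are first built as densities on $Q$ and then turned into sets.

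\subsection{Nearly optimal pairs are close to majorities}

In this subsection and the next, $n=2m\ge4$. We work on product probability spaces in which each factor is either $([0,1],\lambda)$ or a two-point space, with zero weights allowed. We identify a pair with $f:=1_{S_2}-1_{S_1}$, and call it \emph{extremal} if $\bE f=0$ and $\bP[f=0]=\beta_n$. Put
\[
M_E:=\sgn(N_E-m),\qquad\dist(f):=\inf_E\Big(\|f-M_E\|_1+\sum_i|\mu_i(E_i)-\tfrac12|\Big).
\]
We use the equality case of Harper's inequality on the discrete cube (see \cite{R}): if $A\subseteq\{0,1\}^n$ has the size of a Hamming ball of radius $m-1$ and $A^+$ has at most the size of a ball of radius $m$, then $A$ is a Hamming ball. So on the uniform discrete cube every extremal pair is some $M_E$.

\begin{lemma}\label{lem:majority}
There are $C_0,C$ such that every pair satisfies $\dist(f)^2\le C\,\Theta(f)$, where
\[
\Theta(f):=\bP[f=0]-\beta_n+C_0(\bE f)^2 .
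\]
\end{lemma}

\begin{proof}
Steps 1 and 2 apply both to the class of monotone pairs and to the class of all pairs.

\emph{Step 1: reduction to two-point factors.} Suppose the $j$th factor is $[0,1]$, and that the inequality holds whenever this factor is replaced by a measure on two of its points. We prove it for $f$, with the same $C_0$ and a larger $C$. Since $\dist$ is bounded, the case $\Theta:=\Theta(f)\ge c$ is trivial.

Let $f_t$ be the slice $x_j=t$. Put $g(t):=\bE f_t-\bE f$, $G:=\{g>0\}$ and $Z:=\int_Gg$. If $Z=0$, replacing the factor by a point mass at almost any $t$ keeps the mean and gives $\dist\ge1/2$. Averaging over $t$ gives $\Theta\ge c$.

So let $Z>0$. For $l\notin G$ and $r\in G$, let $f^{l,r}$ be the pair obtained by giving weight $u:=-g(l)/(g(r)-g(l))$ to $r$ and weight $1-u$ to $l$. It has mean $\bE f$. These two-point measures average to $\lambda$ under the probability measure
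\[
d\pi:=Z^{-1}(g(r)-g(l))\,dl\,dr\quad\text{on }G^c\times G.
\]
Hence $\int\Theta(f^{l,r})\,d\pi=\Theta$. In particular $\Theta\ge0$, and $\eps(l,r):=\dist(f^{l,r})$ satisfies $\int\eps\,d\pi\le C\sqrt\Theta$.

For a tuple $E=(E_i)_{i\ne j}$ and $b\in\{0,1\}$ let $M_E^b:=\sgn(N_E+b-m)$. Let $d(E,E'):=\sum_{i\neq j}\mu_i(E_i\triangle E_i')$, and define the tuple $E(t)$ by $E_i(t):=\{y:\bE[f_t\mid x_i=y]>\bE f_t\}$. We claim that each of
\begin{equation}\label{eq:list}
\begin{gathered}
|u-\tfrac12|,\quad|g(l)+\beta_n|,\quad|g(r)-\beta_n|,\quad|\mu_i(E_i(l))-\tfrac12|,\\
\|f_l-M^0_{E(l)}\|_1,\quad\|f_r-M^1_{E(r)}\|_1,\quad d(E(l),E(r))
\end{gathered}
\end{equation}
is at most $C\eps(l,r)$. It suffices to bound them by $C\eps'$ for every small $\eps'>\eps(l,r)$. By the definition of $\dist$ we have $u=\frac12+O(\eps')$. Moreover the two slices are within $O(\eps')$ of $M_E^0$ and $M_E^1$, for some $E$ with $\mu_i(E_i)=\frac12+O(\eps')$. These functions have means $-\beta_n+O(\eps')$ and $\beta_n+O(\eps')$. Since $g(l)<g(r)$, it is $f_l$ that is close to $M_E^0$. Finally, $\bE[M^b_E\mid x_i]-\bE M_E^b$ is at least $c$ on $E_i$ and at most $-c$ off it. By Markov's inequality, $d(E(l),E)$ and $d(E(r),E)$ are $O(\eps')$. The claim follows.

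By \eqref{eq:list}, $\lambda(G)=\int u\,d\pi=\frac12+O(\sqrt\Theta)$ and $\lambda(|g|<\beta_n/2)\le C\sqrt\Theta$. When $l$ and $r$ avoid the latter set, the density of $\pi$ is at least $c$. So $\int_{G^c\times G}\eps\,dl\,dr\le C\sqrt\Theta$. Choose $l_0\notin G$ with $\int_G\eps(l_0,r)\,dr\le C\sqrt\Theta$. By \eqref{eq:list} and the triangle inequality, $\int_0^1d(E(t),E(l_0))\,dt\le C\sqrt\Theta$. The tuple $E(l_0)$, completed by $E_j:=G$, now shows $\dist(f)\le C\sqrt\Theta$.

\emph{Step 2: two-point factors.} Consider pairs on $\{0,1\}^n$ with weights $u\in[0,1]^n$. Suppose that every extremal pair in our class has $u=\frac12\one$, and hence is some $M_E$. Proposition~\ref{prop:harper} and Lemma~\ref{lem:binom} give $\bP[f=0]\ge\beta_n(1-|\bE f|)$. So $\Xi:=\bP[f=0]-\beta_n+|\bE f|$ is non-negative, and it vanishes only at extremal pairs.

Let $f=M_E$ be extremal at $u=\frac12\one$, and perturb the weights to $\mu_i(E_i)=\frac12+h_i$. The derivatives computed in the proof of Lemma~\ref{lem:gain}, at $(k,p)=(m,\frac12)$, give
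\[
\bP[f=0]-\beta_n=L_2\Big(|h|^2-\Big(\sum_ih_i\Big)^2\Big)+O(|h|^3),\qquad\bE f=D_1\sum_ih_i+O(|h|^2).
\]
For large $C_0$ and small $h$ it follows that $\Theta\ge c|h|^2\ge c'\dist(f)^2$. There are finitely many $f$, so outside these neighborhoods compactness gives $\Xi\ge c$. There $\Theta\ge c/2$ once $C_0\ge1/(2c)$.

\emph{Step 3: the weights of an extremal pair.} It remains to verify the assumption of Step 2. For a monotone extremal pair, Lemma~\ref{lem:down} gives $F_k^\pm(u')\ge(1-\beta_n)/2$. By Theorem~\ref{thm:cube} these two values cannot both be strictly increased. Lemmas~\ref{lem:equal} and~\ref{lem:binom} then force $u'=\frac12\one$. Thus $u_2=\dots=u_n=\frac12$, and relabeling the coordinates gives $u_1=\frac12$. This proves the lemma for monotone pairs.

Given any extremal pair on $\{0,1\}^n$, lift it to $[0,1)^n$ and shake it once in each direction. The result $\tilde f$ is monotone and extremal, and it depends on $x_i$ only through the position of $x_i$ relative to $u_i$ and $1-u_i$. By the monotone case $\dist(\tilde f)=0$, so $|\bE[\tilde f\mid x_i]|=\beta_n$ almost everywhere. This conditional mean is non-decreasing with mean zero, so it jumps at $\frac12$. Hence $u_i=\frac12$.
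\end{proof}

\subsection{A density with quadratic deficit}

Let $s:=1_{[0,1/2)}-1_{[1/2,1]}$ and $\chi(x):=s(x_1)s(x_2)s(x_3)$. Let $\mu^t$ have density $1+t\chi$ on $Q$. Its marginals are uniform, and $\Delta(\mu^t)=t/8$.

\begin{lemma}\label{lem:quadratic}
For all small $t>0$ we have $\psi_{\mu^t}\ge\psi_\cube-Ct^2$.
\end{lemma}

\begin{proof}
Below, $\bP$, $\bE$ and $\Theta$ refer to Lebesgue measure. Let $H:=1-F_m^--F_m^+$. For any tuple $E$,
\[
\int_{\{N_E=m\}}\chi=\partial_1\partial_2\partial_3H\big(\lambda(E_1),\dots,\lambda(E_n)\big)\prod_{i\le3}\int_{E_i}s .
\]
Since $H(u)=H(\one-u)$, this derivative vanishes at $\frac12\one$. By Lemma~\ref{lem:majority}, every pair $f$ therefore satisfies $|\int_{\{f=0\}}\chi|\le C\dist(f)\le C\sqrt{\Theta(f)}$. Put $\sigma:=\mu^t(f=0)$ and $v:=|\int f\,d\mu^t|$. As $|\bE f|\le v+t$,
\begin{equation}\label{eq:sigma}
\sigma\ge\beta_n+\Theta(f)-C_0(\bE f)^2-Ct\sqrt{\Theta(f)}\ge\beta_n-C(v^2+t^2).
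\end{equation}

The ratio of $f$ under $\mu^t$ is $2\sigma/(1-\sigma-v)$. We may assume it is at most $\psi_\cube$, that is, $\sigma\le\beta_n(1-v)$. Then the Lebesgue ratio of $f$ is at most $\psi_\cube+O(t)$. By Lemma~\ref{lem:binom}, the parameters given by Proposition~\ref{prop:harper} satisfy $k=m$ and $p\to\frac12$ as $t\to0$, uniformly in $f$. So both sets have volume at most $(1-\beta_n)/2+o(1)$, and the bound on the ratio forces both volumes to tend to $(1-\beta_n)/2$. Hence $v=o(1)$.

Now \eqref{eq:sigma} gives $\beta_nv\le C(v^2+t^2)$, so $v\le Ct^2$ and $\sigma\ge\beta_n-Ct^2$. The ratio is thus at least $2\sigma/(1-\sigma)\ge\psi_\cube-Ct^2$.
\end{proof}

\subsection{Proof of parts 2 and 3 of Theorem~\ref{thm:stab}}

Let $n\ge2$, and let $\mu$ have density $w$ on $Q$, where either $w=1$ or we are in the setting above with $w=1+t\chi$ and $t\le1/2$. For even $N$, divide $[0,1)^n$ into $N^n$ equal half-open cells. Form $K_N$ by keeping each cell independently with probability $w/2$.

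Call $W=W_1\cap\dots\cap W_n$ a \emph{cylinder intersection} if membership in $W_i$ does not depend on $x_i$. Product sets are of this form. The discrete grid has at most $2^{nN^{n-1}}$ cylinder intersections. By Hoeffding's inequality, for each of them the number of kept cells deviates from its mean by more than $N^{n-1/3}$ with probability at most $2\exp(-2N^{n-2/3})$. A measurable cylinder intersection restricts to a discrete one on every translate of the grid. Averaging over translates shows that, with probability tending to $1$,
\begin{equation}\label{eq:disc}
|\vol(K_N\cap W)-\mu(W)/2|\le N^{-1/3}\quad\text{for all cylinder intersections }W .
\end{equation}
Likewise, with probability tending to $1$, every axis-parallel line through $[0,1)^n$ meets $K_N$ in length at least $1/8$. Fix such sets $K_N$. By \eqref{eq:disc}, $\vol(K_N)\to1/2$ and $\Delta(K_N)\to\Delta(\mu)$.

We claim that $\liminf_N\psi_{K_N}\ge\psi_\mu$. Let $(S_1,S_2)$ be a pair in $K_N$, which we may take compact, and let $a_1\le a_2$ be the relative volumes. If $a_1$ is below a constant depending on $n$, then by Loomis--Whitney the axis-parallel lines through $S_1$ cover relative volume at least $3a_1$. In that case the ratio is at least $2\ge\psi_\mu$. Otherwise let $\Pi_i$ be the projection along $e_i$ and put $\tilde S_j:=\bigcap_i\Pi_i^{-1}\Pi_iS_j$. These sets are axis-disjoint cylinder intersections containing $S_1$ and $S_2$. By \eqref{eq:disc}, $a_j\le\mu(\tilde S_j)+o(1)$. Hence $a_1+a_2+\psi_\mu a_1\le1+o(1)$, which proves the claim.

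Taking $w=1+t\chi$ with $t$ small and then $N$ large, Lemma~\ref{lem:quadratic} gives part 2. Taking $w=1$ gives $\psi_{K_N}\to\psi_\cube$. In that case \eqref{eq:disc} shows that every product set $P$ satisfies
\[
\vol(K_N\triangle P)\ge\vol(K_N)+\vol(P\cap Q)-2\vol(K_N\cap P)\ge\tfrac12-3N^{-1/3},
\]
which is part 3. \qed

\end{document}
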